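\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumerate}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\allowdisplaybreaks

\title{\bf Three-Sevenths of the Maximin Share\\ for Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

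\begin{document}

\maketitle

\begin{abstract}
We study how much of their maximin share can be guaranteed to agents with submodular valuations over indivisible goods.
Earlier work achieved a fraction of $10/27$ in general and $2/5$ for identical valuations.
We prove that a fraction of $3/7$ is attainable for any number of agents, even with respect to the anyprice share, and that a fraction of $3/7-\varepsilon$ can be found in randomized polynomial time with value queries.
Our main tool is an extension of harmonic welfare to arbitrary monotone preferences.
Maximizing it gives every agent an acceptable bundle whenever the expected fractions of the goods that the agents need to see, in a random order, add up to less than one.
This turns the allocation problem into a question about a single agent, which we answer by bounding the time that a random stream of goods takes to reach a target value.
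\end{abstract}

\section{Introduction}

When indivisible goods are divided among $n$ agents, a natural benchmark for each agent is the value that she could secure by splitting the goods into $n$ bundles and keeping the worst one.
This value is her \emph{maximin share (MMS)} \citep{Budish11}.
Even with additive valuations, it may be impossible to give all agents their maximin shares \citep{KurokawaPrWa18}, so one asks for the largest $\alpha$ such that every agent can always receive an $\alpha$ fraction of her share.

For \emph{submodular} valuations, which express diminishing returns, this question has proved difficult.
\citet{BarmanKr20} obtained $\alpha\approx 0.21$, \citet{GhodsiHaSe22} obtained $1/3$, and \citet{BenUziahuFe23} reached $10/27$ by analyzing a bidding game.
To our knowledge, this is the best general bound in the literature, while no bound above $2/3$ is possible \citep{KulkarniKuMe23}.
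More is known in special cases.
\citet{Boehmer26} recently achieved $2/5$ for identical valuations, and $1/2$ is attainable for separable piecewise-linear concave valuations \citep{ChekuriKuKu24} and for up to four agents \citep{ChristodoulouChMa25}.
For the more demanding \emph{anyprice share (APS)} of \citet{BabaioffEzFe21}, the guarantee of \citet{BenUziahuFe23} with equal entitlements is $n/(3n-2)$, which tends to $1/3$.

The number $1/3$ has a simple origin.
Normalize all shares to $1$, and charge for each good its marginal value.
A satisfied agent may have spent almost $2\alpha$, because her last good can overshoot her target.
An unsatisfied agent, in contrast, may see a marginal value of only $1-\alpha$ in each bundle of her partition.
These two quantities meet at $\alpha = 1/3$.
We will instead charge an agent for the length of a random stream of goods that she needs on average.

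\begin{example}
\label{ex:colors}
Suppose that there are $3n$ goods, and that an agent divides them into three colors with $n$ goods each.
Her value for a bundle is the number of colors in it, so her maximin share is $3$, and she needs two colors to obtain $3/7$ of this share.
Let the goods appear at independent uniformly random times in $[0,1]$.
The expected time at which she has seen two colors is
\[
\int_0^1 \bigl(3(1-t)^{2n}-2(1-t)^{3n}\bigr)\diff t = \frac{3}{2n+1}-\frac{2}{3n+1} < \frac1n.
\]
\end{example}

We show that an inequality of this kind for each agent is all that an allocation requires, no matter how the agents' preferences relate to one another.
The idea comes from \citet{MontanariScSu22}, who studied weighted envy-freeness.
For matroid-rank valuations, they replaced the logarithm in the Nash welfare by the harmonic numbers $H_k = 1+\frac12+\dots+\frac1k$, and derived fairness from the fact that no transfer of one good can raise the resulting \emph{harmonic welfare}.
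What makes this work is that harmonic numbers account for indivisibility exactly: an agent with weight $w$ and $k$ useful goods loses $w/k$ by giving up any one of them, so her losses add up to precisely~$w$.
In this paper, we build a welfare measure with the same kind of exact accounting for all monotone preferences, and use it to improve the maximin share guarantee for submodular valuations.

\subsection{Our Contributions}

In Section~\ref{sec:harmonic}, we let each agent specify an arbitrary upward-closed family of acceptable bundles.
The \emph{mean threshold} of such a family is the expected time at which the goods seen so far become acceptable, as in Example~\ref{ex:colors}.
We define a \emph{generalized harmonic welfare} and prove that, if the mean thresholds sum to less than~$1$, then every local maximum of this welfare is acceptable to all agents.
The constant~$1$ cannot be increased.
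Our measure is an instance of the potential of \citet{HartMa89}, written using multilinear extensions in the manner of \citet{Owen72}.
Potentials of this type have been used to design games with pure equilibria \citep{MardenWi13} and to guide local search for submodular maximization \citep{FilmusWa14}.\footnote{A different extension of harmonic welfare was recently used by \citet{BeckerGrPe26} to find committees in the core.
Comparing a bundle with a random bundle is also the idea behind the quantile shares of \citet{BabichenkoFeHo24} and their thinned version by \citet{JainMiRa26}.}

Section~\ref{sec:waiting} is about a single submodular agent for whom no good alone is worth $3/7$ of her share.
We show that the mean threshold for reaching $3/7$ of the share is less than her entitlement.
Sampling goods by Poisson clocks is a standard way to bound the expected value of a submodular function \citep{CalinescuChPa07}.
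We need a bound on a stopping time, however, and this is sensitive to goods of large value.
The main observation is that such goods cannot become large at the last moment: marginal values only decrease, so a good that overshoots the target by a lot has been able to end the wait for a long time.

In Section~\ref{sec:shares}, we combine these results to prove our main theorem: with equal entitlements and submodular valuations, some allocation gives every agent at least $3/7$ of her APS, and hence of her MMS.
This improves on $10/27$ for the MMS, on $n/(3n-2)$ for the APS when $n\ge4$, and on $2/5$ for identical valuations.
Finally, in Section~\ref{sec:algorithm}, we obtain a fraction of $3/7-\varepsilon$ in randomized polynomial time.

We do not determine the optimal fraction, and we leave open whether $1/2$ can be guaranteed for every~$n$.
For unequal entitlements, we prove the $3/7$ bound only when no single good already meets an agent's target.

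\section{Preliminaries}
\label{sec:prelims}

There is a set $N=\{1,\dots,n\}$ of agents and a set $G$ of $m$ goods, whose subsets we call \emph{bundles}.
We abbreviate $S\cup\{g\}$ to $S+g$ and $S\setminus\{g\}$ to $S-g$.
Agent~$i$ has a valuation $v_i:2^G\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$, and we write $v_i(g)$ for $v_i(\{g\})$.
The \emph{marginal gain} of $g$ with respect to $S$ is $\Delta_i(S,g):=v_i(S+g)-v_i(S)$, which is $0$ if $g\in S$.
All valuations are
\begin{itemize}
\item \emph{monotone}: $\Delta_i(S,g)\ge0$ for all $S$ and $g$;
\item \emph{submodular}: $\Delta_i(S,g)\ge\Delta_i(S',g)$ whenever $S\subseteq S'$.
\end{itemize}
These properties imply that, for any bundles $S$ and $B$,
\begin{equation}
\label{eq:submod}
\sum_{g\in B}\Delta_i(S,g)\ \ge\ v_i(S\cup B)-v_i(S)\ \ge\ v_i(B)-v_i(S).
\end{equation}
An \emph{allocation} $\A=(A_1,\dots,A_n)$ is a partition of $G$ into possibly empty bundles, where agent~$i$ receives~$A_i$.

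\begin{definition}[MMS and APS]
The \emph{maximin share} $\MMS_i$ is the maximum of $\min_{j}v_i(B_j)$ over all partitions $(B_1,\dots,B_n)$ of~$G$.
For $w\in(0,1]$, call a random bundle \emph{$w$-light} if it contains each good with probability at most~$w$.
The \emph{anyprice share} $\APS_i(w)$ is the largest $z$ for which some $w$-light random bundle~$B$ satisfies $v_i(B)\ge z$ with probability~$1$.\footnote{This is the dual definition given by \citet{BabaioffEzFe21}.}
We write $\APS_i$ for $\APS_i(1/n)$.
\end{definition}

A uniformly random part of an $n$-partition is $(1/n)$-light, so $\APS_i\ge\MMS_i$.

A family $\F\subseteq2^G$ is \emph{upward-closed} if every superset of a member is a member.
For $\x\in[0,1]^G$, let $R(\x)$ be the random bundle that contains each good~$g$ independently with probability~$x_g$, and let $\mu_\F(\x):=\Pr[R(\x)\in\F]$.
The function $\mu_\F$ is multilinear.
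Its partial derivative $\partial_g\mu_\F(\x)$ is the probability that $R(\x)+g\in\F$ and $R(\x)-g\notin\F$, and does not depend on~$x_g$.

\begin{definition}[Mean threshold]
The \emph{mean threshold} of an upward-closed family $\F$ is
\[
\theta(\F):=\int_0^1\bigl(1-\mu_\F(t\one)\bigr)\diff t,
\]
where $\one$ is the all-ones vector.
\end{definition}

If $G\in\F$ and the goods appear at independent uniform times in $[0,1]$, then $\theta(\F)$ is the expected first time at which the goods seen so far form a member of~$\F$.

Our algorithm accesses the valuations through \emph{value queries}, each of which returns $v_i(S)$ for a given $i$ and~$S$ in unit time.

\section{Harmonic Welfare}
\label{sec:harmonic}

In this section, each agent~$i$ has an upward-closed family $\F_i$ of acceptable bundles, and submodularity plays no role.
For a bundle $S$ and $0\le t\le p\le1$, let $\x^S_{p,t}$ be the vector that equals $p$ on $S$ and $t$ outside~$S$.
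Let $D:=\{(p,t):0\le t\le p\le1\}$.

\begin{definition}[Generalized harmonic welfare]
For an upward-closed family $\F$ and a bundle~$S$, let
\[
\Phi_\F(S):=\iint_D\frac{\mu_\F(\x^S_{p,t})-\mu_\F(t\one)}{p-t}\diff p\diff t.
\]
The \emph{generalized harmonic welfare} of an allocation $\A$ is $\sum_{i\in N}\Phi_{\F_i}(A_i)$.
\end{definition}

The numerator is a polynomial that vanishes when $p=t$, so the integrand is also a polynomial.
To explain the name, suppose that an agent approves $K$ goods and accepts any bundle that contains one of them.
Then $\theta(\F)=1/(K+1)$.
If $S$ contains $k$ approved goods, the substitution $p=t+(1-t)s$ gives
\[
\Phi_\F(S)=\int_0^1(1-t)^K\diff t\int_0^1\frac{1-(1-s)^k}{s}\diff s=\theta(\F)\cdot H_k.
\]
In this case we therefore recover the weighted harmonic welfare of \citet{MontanariScSu22}, with the mean thresholds as the weights.

\begin{theorem}
\label{thm:harmonic}
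Let $\F_1,\dots,\F_n$ be upward-closed families, and let $\delta\ge0$ satisfy $\sum_{i\in N}\theta(\F_i)+m\delta<1$.
Suppose that $\A$ is an allocation whose generalized harmonic welfare cannot be raised by more than $\delta$ through the transfer of a single good.
Then $A_i\in\F_i$ for all $i\in N$.
\end{theorem}

Taking $\delta=0$ and an allocation of maximum welfare, we obtain the following consequence.

\begin{corollary}
\label{cor:sum}
If $\sum_{i\in N}\theta(\F_i)<1$, then some allocation satisfies $A_i\in\F_i$ for all $i\in N$.
\end{corollary}

The bound in Corollary~\ref{cor:sum} is tight.
Indeed, if $\F_i$ consists of the bundles with at least $k_i$ goods, where $\sum_ik_i=m+1$, then the mean thresholds $k_i/(m+1)$ sum to~$1$, and no allocation satisfies everyone.\footnote{Corollary~\ref{cor:sum} is equivalent to the statement that upward-closed families with no system of pairwise disjoint representatives satisfy $\sum_i\sum_{S\in\F_i}\binom{m}{|S|}^{-1}\le(n-1)(m+1)$.
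Such families have a long history in extremal set theory \citep{Kleitman68,HuangLoSu12}.
We recall a bound of this form being attributed to Frankl, although we cannot supply a reference, and we claim no priority for the inequality itself.
Our algorithm needs the stronger statement about local maxima in Theorem~\ref{thm:harmonic}.}

We prove the theorem by viewing the marginal values of $\Phi_\F$ as prices.
Define
\[
q_\F(S,g):=\iint_D\partial_g\mu_\F(\x^S_{p,t})\diff p\diff t\ \in\ [0,1/2].
\]

\begin{lemma}
\label{lem:prices}
For any upward-closed family $\F$ and any bundle $S$, the following hold:
\begin{enumerate}[(i)]
\item $\Phi_\F(S+g)-\Phi_\F(S-g)=q_\F(S,g)$ for every $g\in G$;
\item $\sum_{g\in S}q_\F(S,g)\le\theta(\F)$;
\item if $S\notin\F$, then $\sum_{g\notin S}q_\F(S,g)=1-\theta(\F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu_\F$.
The vectors $\x^{S+g}_{p,t}$ and $\x^{S-g}_{p,t}$ differ only in coordinate~$g$, where they differ by $p-t$.
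By multilinearity, $\mu(\x^{S+g}_{p,t})-\mu(\x^{S-g}_{p,t})=(p-t)\,\partial_g\mu(\x^S_{p,t})$, which gives~(i).

By the chain rule, $\sum_{g\in S}\partial_g\mu(\x^S_{p,t})$ is the derivative of $\mu(\x^S_{p,t})$ with respect to~$p$.
Integrating over $p\in[t,1]$ first, we get
\[
\sum_{g\in S}q_\F(S,g)=\int_0^1\bigl(\mu(\x^S_{1,t})-\mu(t\one)\bigr)\diff t\le\theta(\F),
\]
which is~(ii).
Likewise, $\sum_{g\notin S}\partial_g\mu(\x^S_{p,t})$ is the derivative with respect to~$t$, and integrating over $t\in[0,p]$ first yields
\[
\sum_{g\notin S}q_\F(S,g)=\int_0^1\bigl(\mu(p\one)-\mu(\x^S_{p,0})\bigr)\diff p.
\]
The bundle $R(\x^S_{p,0})$ is always a subset of~$S$.
Hence, if $S\notin\F$, then $\mu(\x^S_{p,0})=0$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
Suppose that $A_i\notin\F_i$ for some agent~$i$.
For $j\ne i$ and $g\in A_j$, Lemma~\ref{lem:prices}(i) shows that moving $g$ from $j$ to $i$ changes the welfare by $q_{\F_i}(A_i,g)-q_{\F_j}(A_j,g)$, so this difference is at most~$\delta$.
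Summing over all goods outside $A_i$ and using parts (iii) and~(ii) of the lemma, we find that
\[
1-\theta(\F_i)=\sum_{g\notin A_i}q_{\F_i}(A_i,g)\le\sum_{j\ne i}\sum_{g\in A_j}q_{\F_j}(A_j,g)+m\delta\le\sum_{j\ne i}\theta(\F_j)+m\delta.
\]
This contradicts the assumption on~$\delta$.
\end{proof}

\section{Waiting Times}
\label{sec:waiting}

We now bound the mean threshold of one agent with a submodular valuation~$v$, and drop the agent's index from the notation.

\begin{theorem}
\label{thm:threshold}
Let $w\in(0,1]$ and $z>0$.
Suppose that $v(g)<3z/7$ for every good~$g$, and that some $w$-light random bundle $B$ satisfies $v(B)\ge z$ with probability~$1$.
Then the family $\F=\{S:v(S)\ge3z/7\}$ has $\theta(\F)\le1-e^{-w}$.
\end{theorem}

Throughout this section we scale $v$ so that $z=7$.
Thus, the target value is $3$, and every marginal gain is less than~$3$.
Call a bundle $S$ \emph{deficient} if $v(S)<3$, and let $d(S):=3-v(S)$ be its \emph{deficit}.
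A good \emph{completes} a deficient bundle $S$ if $v(S+g)\ge3$.
Let $X(S)$ be the set of goods outside $S$ that do not complete~$S$.
Note that a good that completes $S$ also completes every deficient superset of~$S$.

Let each good $g$ arrive after an independent exponential time of rate $\rho_g:=\Pr[g\in B]\le w$; goods of rate~$0$ never arrive.
The \emph{waiting time} $T(S)$ is the expected time until $S$, together with the goods that have arrived, has value at least~$3$.
It is finite because the goods of positive rate have value at least~$7$, and it is $0$ unless $S$ is deficient.
Theorem~\ref{thm:threshold} is a consequence of the following bound.

\begin{proposition}
\label{prop:waiting}
Every deficient bundle $S$ satisfies $T(S)\le\frac12+\frac{d(S)}6$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Proposition~\ref{prop:waiting} gives $T(\emptyset)\le1$.
Raising every rate to $w$ cannot increase the waiting time.
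After rescaling time, this means that if all goods arrive at rate~$1$, the first time $\sigma$ at which they form a member of $\F$ satisfies $\E[\sigma]\le w$.
The map $s\mapsto1-e^{-s}$ turns these arrival times into independent uniform times in $[0,1]$.
Hence, by Jensen's inequality, $\theta(\F)=\E[1-e^{-\sigma}]\le1-e^{-w}$.
\end{proof}

We use two elementary facts about a deficient bundle~$S$.
First, if the goods that complete $S$ have total rate at least~$f$, then $T(S)\le1/f$, where $1/0:=\infty$.
Second, conditioning on the first arrival outside~$S$ gives $\sum_{g\notin S}\rho_g\,(T(S)-T(S+g))=1$.
It follows that for any $V\ge0$ and any such~$f$,
\begin{equation}
\label{eq:test}
fV+\sum_{g\in X(S)}\rho_g\bigl(V-T(S+g)\bigr)\ge1\quad\Longrightarrow\quad T(S)\le V.
\end{equation}

It is tempting to prove Proposition~\ref{prop:waiting} by applying \eqref{eq:test} inductively.
This succeeds when the deficit is large or when many goods complete~$S$.
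For the other bundles we need a second bound, which exploits the fact that a good in $X(S)$ will never again have a marginal gain as large as $d(S)$.
This bound involves the following function.
Fix $\pi\ge0$.
For $f\ge0$ and $c>0$, let
\begin{equation}
\label{eq:params}
\kappa:=f+c,\qquad r:=\kappa+\pi,\qquad b:=\tfrac13\max\{f-c,0\},
\end{equation}
and define
\[
\Psi_\pi(f,c):=\min\left\{\frac1f,\ \frac1\kappa+\frac{b+c}{\kappa r}\right\}.
\]
For example, $\Psi_1(0,2)=\frac12+\frac13$ is the expected time to see two out of three colors that each arrive at rate~$1$.
We need one property of this function, which we verify in Appendix~\ref{app:inequality}.

\begin{lemma}
\label{lem:inequality}
Let $\pi,f\ge0$ and $c>0$, and let $\kappa,r,b$ be as in \eqref{eq:params}.
If $0<h\le c$ and $0<t\le1$, then
\[
\Psi_\pi\left(\kappa-h,\ \frac ht\right)\le\frac1\kappa+\frac{b+tc}{\kappa r}.
\]
\end{lemma}

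\begin{lemma}
\label{lem:second}
Let $S$ be a deficient bundle, and let $f,\pi\ge0$ and $C>0$.
Suppose that the goods that complete $S$ have total rate at least~$f$, and that
\begin{equation}
\label{eq:supply}
\sum_{g\in X(S)}\rho_g\,\Delta(S',g)\ge C+\pi\, d(S')\qquad\text{for every deficient }S'\supseteq S.
\end{equation}
Then $T(S)\le\Psi_\pi\bigl(f,C/d(S)\bigr)$.
\end{lemma}

\begin{proof}
We use downward induction on $|S|$, so we may assume the lemma for all deficient proper supersets of~$S$.
Let $d=d(S)$ and $c=C/d$, and take $\kappa,r,b$ from \eqref{eq:params}.
Since $T(S)\le1/f$, it remains to show that $T(S)\le V:=\frac1\kappa+\frac{b+c}{\kappa r}$.

Fix $g\in X(S)$.
The bundle $S+g$ has deficit $td$, where $t:=1-\Delta(S,g)/d\in(0,1]$.
We claim that
\begin{equation}
\label{eq:jump}
T(S+g)\le\frac1\kappa+\frac{b+tc}{\kappa r}=V-\frac{c}{\kappa r}\cdot\frac{\Delta(S,g)}{d}.
\end{equation}
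Let $Y$ be the set of goods in $X(S)$ that complete $S+g$, and let $\eta$ be their total rate.
The goods that complete $S+g$ have total rate at least $f+\eta$.
If $\eta\ge c$, then $T(S+g)\le1/\kappa$, and the claim holds.

Otherwise, let $h:=c-\eta>0$, and consider any deficient $S'\supseteq S+g$.
We have $X(S+g)=X(S)\setminus(Y+g)$ and $\Delta(S',g)=0$.
Moreover, each $g'\in Y$ satisfies $\Delta(S',g')\le\Delta(S,g')<d$ by submodularity.
Therefore, \eqref{eq:supply} implies that
\[
\sum_{g'\in X(S+g)}\rho_{g'}\,\Delta(S',g')\ge C-\eta d+\pi\,d(S')=hd+\pi\,d(S').
\]
We may thus apply the induction hypothesis to $S+g$, with $f+\eta=\kappa-h$ in place of $f$ and $hd$ in place of~$C$.
This gives $T(S+g)\le\Psi_\pi(\kappa-h,h/t)$, and \eqref{eq:jump} follows from Lemma~\ref{lem:inequality}.

Finally, we combine \eqref{eq:jump} with \eqref{eq:supply} for $S'=S$.
Since $b\ge0$ and $f+c+\pi=r$, we get
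\[
fV+\sum_{g\in X(S)}\rho_g\bigl(V-T(S+g)\bigr)\ge\frac f\kappa+\frac{fc}{\kappa r}+\frac{c(c+\pi)}{\kappa r}=\frac{f+c}{\kappa}=1.
\]
By \eqref{eq:test}, $T(S)\le V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:waiting}]
We again use downward induction on $|S|$.
Let $d=d(S)$.
Denote by $p_0$, $p_1$, and $p_2$ the probabilities that the random bundle $B$ contains zero, one, and at least two goods that complete~$S$, respectively, and set
\[
f:=p_1+2p_2,\qquad C:=4p_0+p_1,\qquad\pi:=p_0+p_1.
\]
As $p_0+p_1+p_2=1$, we have
\begin{equation}
\label{eq:identities}
C+3f+2\pi=6\qquad\text{and}\qquad f+\pi=2-p_0.
\end{equation}
The total rate of the goods that complete $S$ is the expected number of such goods in~$B$, which is at least~$f$.

Next, we check that \eqref{eq:supply} holds.
Let $S'\supseteq S$ be deficient.
By \eqref{eq:submod}, the marginal gains $\Delta(S',g)$ of the goods in $B$ sum to at least $7-v(S')=4+d(S')$.
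Goods in $S$ contribute nothing to this sum, and each good that completes $S$ contributes less than~$3$.
Hence, the goods in $B\cap X(S)$ contribute at least $4+d(S')$ if no good in $B$ completes~$S$, and at least $1+d(S')$ if exactly one does.
Taking the expectation over $B$ yields \eqref{eq:supply}.

Let $d^*:=2\pi/(f+\pi)$.
We distinguish two cases.

\paragraph{Case 1: $d\ge d^*$.}
Let $V=\frac12+\frac d6$.
By the induction hypothesis, $V-T(S+g)\ge\Delta(S,g)/6$ for each $g\in X(S)$.
Using \eqref{eq:supply} for $S'=S$ and then \eqref{eq:identities}, we obtain
\[
fV+\sum_{g\in X(S)}\rho_g\bigl(V-T(S+g)\bigr)\ge\frac{f(3+d)+C+\pi d}{6}=\frac{6-2\pi+d(f+\pi)}{6}\ge1.
\]
So $T(S)\le V$ by \eqref{eq:test}.

\paragraph{Case 2: $d<d^*$.}
In this case $\pi>0$, and so $C>0$.
Let $c:=C/d^*$ and $t:=d/d^*$, and take $\kappa,r,b$ from \eqref{eq:params}.
Lemma~\ref{lem:second}, followed by Lemma~\ref{lem:inequality} with $h=c$, gives
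\[
T(S)\le\Psi_\pi(f,c/t)\le\frac{r+b+tc}{\kappa r}.
\]
It therefore suffices to show that
\begin{equation}
\label{eq:line}
\frac{r+b+t'c}{\kappa r}\le\frac12+\frac{t'd^*}{6}\qquad\text{for all }t'\in[0,1].
\end{equation}
By \eqref{eq:identities}, we have $d^*r=C+2\pi=3(2-f)$, as well as $2-f=\pi+p_0\ge\pi(1+p_0)$.
Consequently,
\[
r=\frac{3(2-f)(2-p_0)}{2\pi}\ge\frac32(1+p_0)(2-p_0)\ge3.
\]
Since $f+\pi\le2$, it follows that $c=r-(f+\pi)\ge1$ and $f-c\le1-\pi$.
As $\pi\le1$ and $\kappa=r-\pi$, we conclude that
\begin{equation}
\label{eq:b}
0\le3b\le1-\pi\le\kappa-2.
\end{equation}

Both sides of \eqref{eq:line} are affine in $t'$, so we only need to check the endpoints.
For $t'=0$, the inequality says that $2b\le(\kappa-2)r$, which follows from \eqref{eq:b} and $r\ge3$.
For $t'=1$, substitute $d^*=3(2-f)/r$ and multiply by $2\kappa r$.
The inequality becomes $2(r+b+c)\le\kappa(r+2-f)$.
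Writing $r=\kappa+\pi$ on the left and $r-f=c+\pi$ on the right turns this into $2b\le(\kappa-2)(c+\pi)$, which follows from \eqref{eq:b} and $c\ge1$.
This proves \eqref{eq:line}, and hence the proposition.
\end{proof}

\section{Share Guarantees}
\label{sec:shares}

We are now in a position to prove our main result.

\begin{theorem}
\label{thm:main}
For any number of agents with submodular valuations, there is an allocation $\A$ such that $v_i(A_i)\ge\frac37\APS_i\ge\frac37\MMS_i$ for all $i\in N$.
\end{theorem}

Goods that meet an agent's target on their own are handled by a standard reduction (see, e.g., \citealp{GhodsiHaSe22,BenUziahuFe23}).
Given numbers $z_1,\dots,z_n\ge0$, as long as some remaining agent~$i$ and remaining good~$g$ satisfy $v_i(g)\ge3z_i/7$, give $g$ to $i$ and remove both.
Let $N'$ and $G'$ be the sets of agents and goods that are left, and let $n'=|N'|$.
For $i\in N'$, define
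\[
\F_i:=\{S\subseteq G':v_i(S)\ge3z_i/7\},
\]
regarded as a family on the ground set~$G'$.

\begin{lemma}
\label{lem:reduction}
If $i\in N'$ and $z_i\le\APS_i$, then $\theta(\F_i)\le\frac1{n'}-\frac1{3(n')^2}$.
\end{lemma}

\begin{proof}
If $z_i=0$, then $\theta(\F_i)=0$, so assume that $z_i>0$.
Take a $(1/n)$-light random bundle that always has value at least $z_i$.
With probability at least $1-(n-n')/n=n'/n$, it avoids all of the $n-n'$ removed goods.
Conditioned on this event, it is a $(1/n')$-light random subset of~$G'$.
Every good in $G'$ has value less than $3z_i/7$ for agent~$i$, so Theorem~\ref{thm:threshold} gives $\theta(\F_i)\le1-e^{-1/n'}$.
The lemma follows because $1-e^{-w}\le w-w^2/3$ for $w\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the reduction with $z_i=\APS_i$ for all~$i$.
Each removed agent has met her target.
If no agent is left, distribute $G'$ arbitrarily.
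Otherwise, $\sum_{i\in N'}\theta(\F_i)<1$ by Lemma~\ref{lem:reduction}, and Corollary~\ref{cor:sum} provides an allocation of $G'$ that meets the targets of all agents in~$N'$.
\end{proof}

When all agents have the same valuation~$v$, the maximin share is the optimum of the \emph{max-min allocation} problem.
The \emph{configuration LP} for this problem with target~$z$ asks for one distribution per agent over bundles of value at least~$z$, such that each good has total probability at most~$1$.
The average of these distributions is $(1/n)$-light.
Theorem~\ref{thm:main} therefore improves the upper bound of~$3$ that \citet{Boehmer26} gave for the integrality gap.

\begin{corollary}
For identical submodular valuations, the integrality gap of the configuration LP for max-min allocation is at most $7/3$.
\end{corollary}

Equal entitlements were used only in the reduction.
Since $1-e^{-w}<w$ for $w>0$, Theorem~\ref{thm:threshold} and Corollary~\ref{cor:sum} also yield a weighted statement.

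\begin{corollary}
Suppose that the agents have submodular valuations and entitlements $w_1,\dots,w_n>0$ that sum to~$1$, and that $v_i(g)<\frac37\APS_i(w_i)$ for all $i\in N$ and $g\in G$.
Then there is an allocation $\A$ with $v_i(A_i)\ge\frac37\APS_i(w_i)$ for all $i\in N$.
\end{corollary}

\section{Local Search Algorithm}
\label{sec:algorithm}

The proof of Theorem~\ref{thm:main} uses the agents' shares, which are hard to compute.
As in earlier algorithms \citep{GhodsiHaSe22,BenUziahuFe23}, we start from overestimates and lower them when they are shown to be too high.
Algorithm~\ref{alg:local} gives the details.
In it, $s_i$ denotes the $n$-th largest value of a single good for agent~$i$, with $s_i:=0$ if $m<n$.

\begin{algorithm}[!ht]
\caption{For giving every agent at least $\frac37(1-\varepsilon)$ of her anyprice share}
\label{alg:local}
\begin{algorithmic}[1]
\State Set $z_i\gets m s_i$ for all $i\in N$, and $\delta\gets1/(12nm)$.
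\State Starting from the original instance, run the reduction of Section~\ref{sec:shares} to obtain $N'$, $G'$, and $(\F_i)_{i\in N'}$.\label{line:reduce}
\State If $N'=\emptyset$, distribute $G'$ arbitrarily and stop.
\State Estimate $\theta(\F_i)$ to within $1/(12n^2)$ for each $i\in N'$.
\If{the estimate for some $i\in N'$ exceeds $\frac1{n'}-\frac1{4(n')^2}$}
    \State Set $z_i\gets(1-\varepsilon)z_i$ and return to Line~\ref{line:reduce}.
\EndIf
\State Allocate $G'$ arbitrarily among $N'$.\label{line:search}
\Repeat
    \State Estimate $q_{\F_i}(A_i,g)$ to within $\delta/8$ for all $i\in N'$ and $g\in G'$.
    \State If some transfer of a good within $N'$ has an estimated welfare gain above $\delta/2$, make one such transfer.
\Until{no transfer is made}
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:algorithm}
Let $\varepsilon,\xi\in(0,1)$, and suppose that all agents have submodular valuations.
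Algorithm~\ref{alg:local} can be implemented with value queries in time polynomial in $n$, $m$, $1/\varepsilon$, and $\log(1/\xi)$ so that, with probability at least $1-\xi$, it returns an allocation with $v_i(A_i)\ge\frac37(1-\varepsilon)\APS_i$ for all $i\in N$.
\end{theorem}

In particular, max-min allocation with identical submodular valuations admits a randomized $(3/7-\varepsilon)$-approximation.
For comparison, a factor better than $1-1/e$ is NP-hard to achieve \citep{KhotLiMa08}.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Assume for now that all estimates have the stated accuracy.

We first observe that $s_i\le\APS_i\le ms_i$.
For the lower bound, put the $n$ most valuable goods into different bundles.
For the upper bound, note that a $(1/n)$-light random bundle avoids the $n-1$ most valuable goods (or all goods, if $m<n$) with positive probability, and apply \eqref{eq:submod} with $S=\emptyset$.

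Whenever $z_i$ is lowered, we have $\theta(\F_i)>\frac1{n'}-\frac1{3(n')^2}$, so $z_i>\APS_i$ by Lemma~\ref{lem:reduction}.
Hence, $z_i\ge(1-\varepsilon)\APS_i$ holds throughout, and each $z_i$ is lowered $O(\varepsilon^{-1}\log(m+1))$ times.

When Line~\ref{line:search} is reached, every $i\in N'$ has $\theta(\F_i)\le\frac1{n'}-\frac1{6(n')^2}$.
Thus,
\[
\sum_{i\in N'}\theta(\F_i)+m\delta\le1-\frac1{6n}+\frac1{12n}<1.
\]
By Lemma~\ref{lem:prices}(i), the gain from each transfer is estimated to within $\delta/4$, so every transfer that is made raises the generalized harmonic welfare by more than $\delta/4$.
This welfare lies in $[0,m/2]$, because $\Phi_\F(\emptyset)=0$ and all marginal values of $\Phi_\F$ lie in $[0,1/2]$.
There are therefore at most $2m/\delta$ transfers.
When the loop ends, no transfer gains more than~$\delta$, and Theorem~\ref{thm:harmonic} shows that $v_i(A_i)\ge3z_i/7$ for all $i\in N'$.
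The agents outside $N'$ meet the same bound by construction.

It remains to produce the estimates.
If we order $G'$ and one dummy element uniformly at random, then $\theta(\F_i)$ is the probability that the goods before the dummy do not form a member of~$\F_i$.
For $q_{\F_i}(S,g)$, order $G'$ and two dummies uniformly at random.
Let $R$ consist of the goods in $S$ that precede the second dummy and the goods outside $S$ that precede the first.
Then $R$ is distributed as $R(\x^S_{p,t})$ for a uniformly random point $(p,t)\in D$.
Since $D$ has area $1/2$, the probability that $R+g\in\F_i$ and $R-g\notin\F_i$ equals $2q_{\F_i}(S,g)$.
Each sample takes at most two value queries.
We stop the algorithm if it exceeds the iteration bounds above, so it requests only polynomially many estimates.
By Hoeffding's inequality and the union bound, polynomially many fresh samples per estimate make all of them accurate with probability at least $1-\xi$.
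\end{proof}

\begin{thebibliography}{99}

\bibitem[Babaioff et~al.(2021)]{BabaioffEzFe21}
M.~Babaioff, T.~Ezra, and U.~Feige.
Fair-share allocations for agents with arbitrary entitlements.
In \emph{Proceedings of EC}, 2021.

\bibitem[Babichenko et~al.(2024)]{BabichenkoFeHo24}
Y.~Babichenko, M.~Feldman, R.~Holzman, and V.~V. Narayan.
Fair division via quantile shares.
In \emph{Proceedings of STOC}, 2024. arXiv:2312.01874.

\bibitem[Barman and Krishnamurthy(2020)]{BarmanKr20}
S.~Barman and S.~K. Krishnamurthy.
Approximation algorithms for maximin fair division.
\emph{ACM Transactions on Economics and Computation}, 8(1), 2020.

\bibitem[Becker et~al.(2026)]{BeckerGrPe26}
P.~Becker, M.~Greger, and D.~Peters.
Existence of the core in approval-based committee elections.
arXiv:2609.11912, 2026.

\bibitem[Ben~Uziahu and Feige(2023)]{BenUziahuFe23}
G.~Ben~Uziahu and U.~Feige.
On fair allocation of indivisible goods to submodular agents.
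arXiv:2303.12444, 2023.

\bibitem[Boehmer(2026)]{Boehmer26}
K.~Boehmer.
Submodular max-min allocation under identical valuations.
In \emph{Proceedings of SWAT}, 2026. arXiv:2604.12417.

\bibitem[Budish(2011)]{Budish11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6), 2011.

\bibitem[Calinescu et~al.(2007)]{CalinescuChPa07}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a submodular set function subject to a matroid constraint.
In \emph{Proceedings of IPCO}, 2007.

\bibitem[Chekuri et~al.(2024)]{ChekuriKuKu24}
C.~Chekuri, P.~Kulkarni, R.~Kulkarni, and R.~Mehta.
$1/2$-approximate MMS allocation for separable piecewise linear concave valuations.
In \emph{Proceedings of AAAI}, 2024.

\bibitem[Christodoulou et~al.(2025)]{ChristodoulouChMa25}
G.~Christodoulou, V.~Christoforidis, S.~Mastrakoulis, and A.~Sgouritsa.
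Maximin share guarantees for few agents with subadditive valuations.
In \emph{Proceedings of IJCAI}, 2025.

\bibitem[Filmus and Ward(2014)]{FilmusWa14}
Y.~Filmus and J.~Ward.
Monotone submodular maximization over a matroid via non-oblivious local search.
\emph{SIAM Journal on Computing}, 43(2), 2014.

\bibitem[Ghodsi et~al.(2022)]{GhodsiHaSe22}
M.~Ghodsi, M.~Hajiaghayi, M.~Seddighin, S.~Seddighin, and H.~Yami.
Fair allocation of indivisible goods: Beyond additive valuations.
\emph{Artificial Intelligence}, 303, 2022.

\bibitem[Hart and Mas-Colell(1989)]{HartMa89}
S.~Hart and A.~Mas-Colell.
Potential, value, and consistency.
\emph{Econometrica}, 57(3), 1989.

\bibitem[Huang et~al.(2012)]{HuangLoSu12}
H.~Huang, P.-S. Loh, and B.~Sudakov.
The size of a hypergraph and its matching number.
\emph{Combinatorics, Probability and Computing}, 21(3), 2012.

\bibitem[Jain et~al.(2026)]{JainMiRa26}
V.~Jain, C.~Mizgerd, and S.~Ravichandran.
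Thinned quantile shares are universally feasible.
arXiv:2605.04300, 2026.

\bibitem[Khot et~al.(2008)]{KhotLiMa08}
S.~Khot, R.~J. Lipton, E.~Markakis, and A.~Mehta.
Inapproximability results for combinatorial auctions with submodular utility functions.
\emph{Algorithmica}, 52(1), 2008.

\bibitem[Kleitman(1968)]{Kleitman68}
D.~J. Kleitman.
Maximal number of subsets of a finite set no $k$ of which are pairwise disjoint.
\emph{Journal of Combinatorial Theory}, 5(2), 1968.

\bibitem[Kulkarni et~al.(2023)]{KulkarniKuMe23}
P.~Kulkarni, R.~Kulkarni, and R.~Mehta.
Maximin share allocations for assignment valuations.
In \emph{Proceedings of AAMAS}, 2023.

\bibitem[Kurokawa et~al.(2018)]{KurokawaPrWa18}
D.~Kurokawa, A.~D. Procaccia, and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM}, 65(2), 2018.

\bibitem[Marden and Wierman(2013)]{MardenWi13}
J.~R. Marden and A.~Wierman.
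Distributed welfare games.
\emph{Operations Research}, 61(1), 2013.

\bibitem[Montanari et~al.(2022)]{MontanariScSu22}
L.~Montanari, U.~Schmidt-Kraepelin, W.~Suksompong, and N.~Teh.
Weighted envy-freeness for submodular valuations.
arXiv preprint, September 2022.

\bibitem[Owen(1972)]{Owen72}
G.~Owen.
Multilinear extensions of games.
\emph{Management Science}, 18(5), 1972.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:inequality}}
\label{app:inequality}

Multiplying $f$, $c$, $h$, and $\pi$ by a common positive factor divides both sides of the inequality by that factor.
We may therefore assume that $\kappa=1$, so that $r=1+\pi$, $b=\frac13\max\{1-2c,0\}$, and $h\le c\le1$.
Put
\[
s:=h/t,\qquad y:=s-h\ge0,\qquad\lambda:=b+tc,\qquad b':=\tfrac13\max\{1-2h-y,0\}.
\]
We must show that $\Psi_\pi(1-h,s)\le1+\lambda/r$.
The two terms of the minimum that defines $\Psi_\pi(1-h,s)$ are
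\[
1+\frac{h}{1-h}\qquad\text{and}\qquad\frac1{1+y}+\frac{b'+s}{(1+y)(r+y)}=1+\frac{h+b'-\pi y-y^2}{(1+y)(r+y)}.
\]
The second term is at most $1+\lambda/r$ if and only if
\begin{equation}
\label{eq:goal}
h+b'-\pi y-y^2\le\lambda(1+y)(1+y/r).
\end{equation}
If $\lambda(1+y)\ge1$, then \eqref{eq:goal} holds because $h+b'\le1$.
Assume from now on that $\lambda(1+y)<1$.
Since $1/r\ge1-\pi$, the right-hand side of \eqref{eq:goal} is then at least $\lambda(1+y)^2-\pi y$.
Hence, a sufficient condition for \eqref{eq:goal} is
\begin{equation}
\label{eq:goal-simple}
h+b'-y^2\le\lambda(1+y)^2.
\end{equation}

\paragraph{Case 1: $2h+y\ge1$.}
Here $b'=0$ and $\lambda\ge th=h^2/(h+y)$.
Inequality \eqref{eq:goal-simple} follows from
\[
h^2(1+y)^2-(h-y^2)(h+y)=hy(2h+y-1)+y^2(h^2+y)\ge0.
\]

\paragraph{Case 2: $2h+y<1$ and $t\ge2/3$.}
Here $y\le h/2<1/4$.
Let $a:=(1+h)/3$, so that $h+b'=a-y/3$.
Using $c\ge h$ and $(1-t)h=ty\le y$, we get
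\[
\lambda\ge\tfrac13+c\left(t-\tfrac23\right)\ge\tfrac13+h\left(t-\tfrac23\right)=a-(1-t)h\ge a-y.
\]
Moreover,
\[
(a-y)(1+y)^2-\left(a-\tfrac y3-y^2\right)=y\left(\tfrac{2h}3-y(1-a+y)\right)\ge0,
\]
because $y\le h/2$ and $1-a+y\le1$.
This proves \eqref{eq:goal-simple}.

\paragraph{Case 3: $2h+y<1$ and $t<2/3$.}
Here $h<2y$.
We also have $\lambda\ge t/2=h/(2s)$.
This is immediate if $c\ge1/2$, while if $c<1/2$, then $\lambda=\frac13+c(t-\frac23)\ge\frac13+\frac12(t-\frac23)=t/2$.

If $2rs\le1-h$, then $h/(1-h)\le h/(2rs)\le\lambda/r$, so the first term of the minimum gives the required bound.
We may thus assume that
\begin{equation}
\label{eq:large}
1<2rs+h=3h+2y+2\pi s.
\enThe left-hand side of \eqref{eq:goal} equals $(1+h-y)/3-\pi y-y^2$, and the right-hand side is at least $\frac h{2s}(1+2y-\pi y)$.
Multiplying the difference of these two expressions by $6s$, we see that it suffices to prove that
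\[
Q:=(2y-h)+2h^2-2y^2-6hy-6sy^2-6\pi sy+3\pi hy\le0.
\]
Since $2y-h>0$, inequality \eqref{eq:large} implies that
\[
2y-h\le(2y-h)(3h+2y+2\pi s)=4y^2+4hy-3h^2+4\pi sy-2\pi sh.
\]
Substituting this bound, and using $2s^2-3hy=2h^2+hy+2y^2\ge2y^2$, we obtain
\[
Q\le2y^2-2hy-h^2-6sy^2-\pi(2s^2-3hy)\le2y^2(1-3s-\pi).
\]
Finally, $3s+\pi\ge1$.
This is clear if $s\ge1/2$, and otherwise \eqref{eq:large} and $h\le s$ give $1<2s+2\pi s+h\le3s+\pi$.
Hence $Q\le0$, which completes the proof. \qed

\end{document}
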